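# One identity for the adapted Bures–Wasserstein space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acciaio, Bartl, Grass, Hou and Pammer proved that the adapted Bures–Wasserstein space is an Alexandrov space of non-negative curvature. They also showed that its regular part is geodesically convex, and they computed its tangent cones. We give a short proof of these results, starting from the definition of the distance. One quadratic identity yields the distance formula, its optimal rotations and the tangent cones, with no separate treatment of degenerate matrices. We also correct the criterion for uniqueness of geodesics at irregular points.

## 1. Statements

Fix $n,T\ge1$. Let $\mathbf L$ be the space of block lower triangular $nT\times nT$ matrices with $n\times n$ blocks, with the Frobenius inner product and norm. Let $\mathbf O$ be the group of matrices $O=\operatorname{diag}(O_1,\dots,O_T)$ with $O_t\in\mathrm O(n)$, and put $[L]=L\mathbf O$. For $L\in\mathbf L$, write $L_t\in\mathbb R^{nT\times n}$ for its $t$-th block column; for elements of $\mathbf O$, the subscript always denotes the diagonal block. Thus $(LO)_t=L_tO_t$ and $(M^\top L)_{t,t}=M_t^\top L_t$.

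Let $\xi,\eta$ be standard Gaussian vectors in $(\mathbb R^n)^T$, not necessarily jointly Gaussian. The pair is *bicausal* if, for every $s$, $\xi$ is conditionally independent of $\eta_{\le s}$ given $\xi_{\le s}$, and the same holds with $\xi,\eta$ exchanged. Define

$$
d(L,M)^2=\inf_{(\xi,\eta)\text{ bicausal}}\mathbb E|L\xi-M\eta|^2 .
$$

Then $d(L,M)$ is the adapted Wasserstein distance between the processes $LG$ and $MG$, both carrying the filtration of the standard Gaussian noise $G$. The paper [1] also defines this distance through nested conditional laws. Section 6 shows that our proof applies directly to that definition.

A *geodesic* of length $\ell$ is a curve $\gamma$ on $[0,1]$ with $d(\gamma(u),\gamma(v))=|u-v|\ell$.

**Theorem A** ([1, Theorem 1.4]). *$(\mathbf L/\mathbf O,d)$ is an Alexandrov space of non-negative curvature. Precisely, it is a complete geodesic metric space, and for every geodesic $\gamma$ of length $\ell$, every point $z$ and every $u\in[0,1]$,*

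$$
d(\gamma(u),z)^2\ge(1-u)\,d(\gamma(0),z)^2+u\,d(\gamma(1),z)^2-u(1-u)\ell^2. \tag{1}
$$

The angle between geodesics $\gamma,\gamma'$ from $[L]$, of lengths $\ell,\ell'>0$, is defined by

$$
\cos\angle(\gamma,\gamma')=\lim_{\varepsilon\downarrow0}
\frac{\ell^2+\ell'^2-\varepsilon^{-2}d(\gamma(\varepsilon),\gamma'(\varepsilon))^2}{2\ell\ell'} .
$$

Identifying geodesics at angle zero and completing gives the *space of directions*. The *tangent cone* $\mathbf T([L])$ is the cone over this space. In it, $(\gamma,r)$ and $(\gamma',r')$ have squared distance $r^2+r'^2-2rr'\cos\angle(\gamma,\gamma')$.

Call $L$ *regular* if every $L_t$ has rank $n$. Put

$$
\mathcal V(L)=\{V\in\mathbf L: V_t^\top L_t\text{ is symmetric for all }t\},
$$

$$
K_L=\{H\in\mathbf O:LH=L\},\qquad \rho_L(V,W)=\min_{H\in K_L}\|V-WH\|.
$$

The group $K_L$ is denoted $\mathbf O^*(L,L)$ in [1].

**Theorem B** ([1, Theorems 1.7 and 1.12]). *Every geodesic between regular classes consists of regular classes. For every $L\in\mathbf L$ there is a surjective isometry*

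$$
\iota_L:\mathbf T([L])\to(\mathcal V(L)/K_L,\rho_L).
$$

*For regular $L$, the target is the Euclidean space $(\mathcal V(L),\|\cdot\|)$.*

These contain the two results designated as main results in [1]. The remaining results of its introduction are treated in Section 5.

## 2. Previous proofs and what is new

The formula for $d$ in the non-degenerate case is due to Gunasingam and Wong [7] for $n=1$ and to Acciaio, Hou and Pammer [2] in general. The latter show that a Gaussian optimal coupling exists and describe all Gaussian bicausal couplings. The degenerate case is obtained by approximation in [1], and independently in [8]. The splitting of $d^2$ over block columns is recorded in [6]. For $T=1$, Thanwerdas and Pennec [10] classified and counted the geodesics.

I know of two routes from the distance formula to Theorems A and B.

* **The matrix route of [1].** It parametrises optimal rotations by singular value decompositions and tracks them along segments. It then classifies all geodesics before proving (1). Angles are computed by an iterated limit, justified by monotonicity of comparison angles.
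* **The orbit space route,** anticipated in [1, Remark 3.16]. Lower curvature bounds pass to quotients by compact groups of isometries [4]. Tangent cones and convexity then come from slice representations and Kleiner's lemma; see [3, 5]. This is short to cite, but it imports both the distance formula and the theory of isometric actions.

The new contribution is a proof in which Lemma 1 below replaces both of these imports.

| Step | Earlier tools | Here |
|---|---|---|
| Distance | Optimisation over couplings and correlation matrices | Lemma 1 with $B=0$ |
| Optimal rotations | Equality cases of a trace inequality | The remainder in Lemma 1 vanishes |
| Tangent cones | Analysis of optimiser sets, or slice theory | The same remainder forces optimal rotations towards $K_L$ |

Apart from elementary probability, linear algebra and compactness, the only result used is the polar decomposition: every real square matrix is $PS$, with $P$ orthogonal and $S$ symmetric positive semidefinite.

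Several ingredients are known. The case $B=0$ of Lemma 1 is a form of the classical optimality certificate by quadratic potentials; compare [9]. The vanishing of covariances across times appears in [2, 6]. Lifting points to nearest representatives is the standard argument for quotients [4], and I claim no novelty for that step. I have not seen the two-sided identity, or its use for tangent cones, elsewhere.

## 3. The identity and the proof of Theorem A

**Lemma 1.** *Let $A,B,C$ be $m\times n$ matrices with $(B-C)^\top A$ symmetric. Let $x,y$ be square-integrable random vectors in $\mathbb R^n$ with the same law. Then*

$$
\mathbb E|(A+B)x-(A+C)y|^2
=\mathbb E|Bx-Cy|^2+\mathbb E\big\langle A(x-y),(A+B+C)(x-y)\big\rangle .
$$

*Proof.* Expand $|A(x-y)+(Bx-Cy)|^2$, and in the cross term substitute

$$
2(Bx-Cy)=(B+C)(x-y)+(B-C)(x+y).
$$

This gives the two terms on the right, plus $(x+y)^\top S(x-y)$ with $S=(B-C)^\top A$. Since $S$ is symmetric, the extra term is $x^\top Sx-y^\top Sy$, which has mean zero. ∎

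Say that $M$ is *aligned* with $L$ if every $M_t^\top L_t$ is symmetric positive semidefinite. Every class $[M]$ contains a matrix aligned with $L$: if $M_t^\top L_t=P_tS_t$ are polar decompositions, then $(M_tP_t)^\top L_t=S_t$.

**Lemma 2.** *If $M$ is aligned with $L$, then $d(L,M)=\|L-M\|$. For all $L,M\in\mathbf L$,*

$$
d(L,M)=\min_{O\in\mathbf O}\|L-MO\|. \tag{2}
$$

*Proof.* The map $(\xi,\eta)\mapsto(\xi,O\eta)$ permutes the bicausal pairs, and $(\xi,\xi)$ is bicausal. Hence $d(L,M)=d(L,MO)\le\|L-MO\|$. It remains to show that $d(L,M)\ge\|L-M\|$ when $M$ is aligned with $L$.

For a bicausal pair, $\mathbb E[\xi_t\mid\xi_{<t},\eta_{<t}]=\mathbb E[\xi_t\mid\xi_{<t}]=0$, and likewise for $\eta_t$. So the vectors $L_t\xi_t-M_t\eta_t$ are orthogonal in $L^2$, and

$$
\mathbb E|L\xi-M\eta|^2=\sum_t\mathbb E|L_t\xi_t-M_t\eta_t|^2. \tag{3}
$$

By Lemma 1 with $(A,B,C)=(L_t,0,M_t-L_t)$, the $t$-th term equals

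$$
\|L_t-M_t\|^2+\mathbb E\big[(\xi_t-\eta_t)^\top M_t^\top L_t(\xi_t-\eta_t)\big]\ \ge\ \|L_t-M_t\|^2 .
$$

Sum over $t$. ∎

**Proof of Theorem A.** By (2), $d$ is the distance between orbits of a compact group of isometries, so it is a metric on $\mathbf L/\mathbf O$. Since $d(0,L)=\|L\|$, representatives of a Cauchy sequence are bounded and have a convergent subsequence. This gives completeness.

If $M$ is aligned with $L$, the curve $u\mapsto[(1-u)L+uM]$ is $\|L-M\|$-Lipschitz and its endpoints are at distance $\|L-M\|$. By the triangle inequality it is a geodesic. So any two classes are joined by a geodesic.

To prove (1), fix $R\in\gamma(u)$. Choose $L\in\gamma(0)$, $M\in\gamma(1)$ and $N\in z$, each aligned with $R$. Then

$$
\ell\le\|L-M\|\le\|L-R\|+\|R-M\|=u\ell+(1-u)\ell=\ell .
$$

Equality in the Euclidean triangle inequality gives $R=(1-u)L+uM$. Therefore

$$
d(\gamma(u),z)^2=\|R-N\|^2=(1-u)\|L-N\|^2+u\|M-N\|^2-u(1-u)\ell^2 .
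$$

Since $\|L-N\|\ge d(\gamma(0),z)$ and $\|M-N\|\ge d(\gamma(1),z)$, this proves (1). ∎

## 4. Proof of Theorem B

Fix $L$. For $V,W\in\mathcal V(L)$ and $O\in\mathbf O$, apply Lemma 1 with $(A,B,C)=(L_t,V_t,W_t)$, $x=G_t$ and $y=O_tG_t$. Summing over $t$ gives

$$
\|(L+V)-(L+W)O\|^2=\|V-WO\|^2+q_{L+V+W}(O), \tag{4}
$$

where

$$
q_N(O)=\sum_t\operatorname{tr}\big[(I-O_t)^\top N_t^\top L_t(I-O_t)\big].
$$

The remainder $q_N(O)$ is linear in $N$. It is non-negative if $N$ is aligned with $L$, and $q_L(O)=\|L-LO\|^2$.

Put

$$
\mathcal C(L)=\{V\in\mathbf L:L+V\text{ is aligned with }L\}\subset\mathcal V(L).
$$

Both sets are $K_L$-invariant, because $(N_tH_t)^\top L_t=H_t^\top(N_t^\top L_t)H_t$ for $H\in K_L$. Moreover,

$$
V\in\mathcal V(L)\quad\Longrightarrow\quad\varepsilon V\in\mathcal C(L)\text{ for all small }\varepsilon\ge0. \tag{5}
$$

Indeed, the symmetric matrix $L_t^\top L_t+\varepsilon V_t^\top L_t$ annihilates $\ker L_t$, and for small $\varepsilon$ it is positive definite on $(\ker L_t)^\perp$.

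**Step 1: nearest representatives are aligned.** Let $M$ be aligned with $L$, and put $S_t=M_t^\top L_t$. With $V=0$ and $W=M-L$, identity (4) reads

$$
\|L-MO\|^2=d(L,M)^2+\sum_t\|S_t^{1/2}(I-O_t)\|^2 .
$$

Consequently

$$
\|L-MO\|=d(L,M)\iff S_tO_t=S_t\text{ for all }t\iff MO\text{ is aligned with }L. \tag{6}
$$

The first equivalence is immediate. The middle condition gives $(M_tO_t)^\top L_t=(S_tO_t)^\top=S_t$, hence alignment. Alignment implies the first condition by Lemma 2.

**Step 2: the geodesics from $[L]$ are exactly the curves $\gamma_V(u)=[L+uV]$ with $V\in\mathcal C(L)$.** We have seen that these curves are geodesics. Conversely, let $\gamma$ be a geodesic from $[L]$ of length $\ell$. Consider the compact sets

$$
F_u=\{V\in\mathbf L:\|V\|=\ell,\ L+uV\in\gamma(u)\},\qquad u\in[0,1].
$$

Given $0=u_0<\dots<u_k=1$, put $R^0=L$ and successively choose $R^i\in\gamma(u_i)$ aligned with $R^{i-1}$. The resulting polygon has side lengths $(u_i-u_{i-1})\ell$, which sum to $\ell$, and its endpoints are at least $\ell$ apart. It is therefore straight: $R^i=L+u_iV$ for some $V$ with $\|V\|=\ell$.

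Thus any finitely many of the sets $F_u$ intersect, and by compactness some $V$ lies in all of them. Then $\gamma=\gamma_V$. Since $\|V\|=d(L,L+V)$, Step 1 gives $V\in\mathcal C(L)$.

**Step 3: convexity.** If $L$ is regular, $V\in\mathcal C(L)$ and $0\le u<1$, then

$$
(L_t+uV_t)^\top L_t=(1-u)L_t^\top L_t+u(L_t+V_t)^\top L_t
$$

is positive definite. Hence $L+uV$ is regular. With Step 2, this proves the first assertion of Theorem B.

**Step 4: the infinitesimal distance.** We claim that for $V,W\in\mathcal V(L)$,

$$
\lim_{\varepsilon\downarrow0}\varepsilon^{-1}d(L+\varepsilon V,L+\varepsilon W)=\rho_L(V,W). \tag{7}
$$

Write $d_\varepsilon$ for this distance, and let $O^\varepsilon$ attain it in (2). Restricting the minimum in (2) to $K_L$ gives $d_\varepsilon\le\varepsilon\rho_L(V,W)$.

By (5), $L+2\varepsilon(V+W)$ is aligned with $L$ for small $\varepsilon$. So

$$
q_{L+\varepsilon(V+W)}=\tfrac12q_L+\tfrac12q_{L+2\varepsilon(V+W)}\ge\tfrac12q_L ,
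$$

and (4) gives

$$
\|V-WO^\varepsilon\|^2+\frac{\|L-LO^\varepsilon\|^2}{2\varepsilon^2}
\ \le\ \frac{d_\varepsilon^2}{\varepsilon^2}\ \le\ \rho_L(V,W)^2 .
$$

Hence $LO^\varepsilon\to L$, so every cluster point of $O^\varepsilon$ in the compact group $\mathbf O$ lies in $K_L$. It follows that $\liminf_{\varepsilon\downarrow0}\|V-WO^\varepsilon\|\ge\rho_L(V,W)$, which proves (7).

**Step 5: the tangent cone.** For non-zero $V,W\in\mathcal C(L)$, insert (7) into the definition of the angle:

$$
\cos\angle(\gamma_V,\gamma_W)=\max_{H\in K_L}\frac{\langle V,WH\rangle}{\|V\|\,\|W\|}.
$$

The cone distance between $(\gamma_V,r)$ and $(\gamma_W,r')$ is therefore $\rho_L(rV/\|V\|,\,r'W/\|W\|)$. So

$$
\iota_L(\gamma_V,r)=\frac{rV}{\|V\|}K_L
$$

is well defined and preserves distances. It is onto $\mathcal V(L)/K_L$ by (5). The directions of geodesics form a continuous image of the unit sphere of $\mathcal V(L)$. They are thus a compact set, and completion adds nothing.

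Finally, if $L$ is regular, then $L_t(H_t-I)=0$ forces $H_t=I$, so $K_L$ is trivial. ∎

## 5. Exponential and logarithmic maps

The *initial velocity* of a geodesic $\gamma$ of length $\ell$ is the point $(\gamma,\ell)$ of the tangent cone, or the tip if $\ell=0$. The map $\exp_{[L]}$ sends initial velocities to endpoints. If exactly one geodesic joins $[L]$ to $[M]$, its initial velocity is $\log_{[L]}[M]$.

**Theorem C.** *Let $L,M\in\mathbf L$ and $V\in\mathcal V(L)$.*

1. *$\exp_{[L]}(\iota_L^{-1}(VK_L))$ is defined exactly when $V\in\mathcal C(L)$, and then equals $[L+V]$.*
2. *The geodesic from $[L]$ to $[M]$ is unique if and only if*
$$
\operatorname{rk}(M_t^\top L_t)=\min(\operatorname{rk}L_t,\operatorname{rk}M_t)\quad\text{for all }t. \tag{8}
$$
*In that case $\iota_L(\log_{[L]}[M])=(MP-L)K_L$ for every minimiser $P$ in (2).*
3. *$\mathbf T([L])$ is isometric to a normed space if and only if $L$ is regular.*

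*Proof.* (1) For $V,W\in\mathcal C(L)$,

$$
\gamma_V=\gamma_W\iff W\in VK_L. \tag{9}
$$

The forward implication follows from (7), and the reverse from $L+uVH=(L+uV)H$ for $H\in K_L$. Since $\iota_L$ sends the initial velocity of $\gamma_V$ to $VK_L$, Step 2 proves the claim. It also gives the formula for the logarithm.

(2) The ranks depend only on the classes, so assume that $M$ is aligned with $L$. Put $S_t=M_t^\top L_t=L_t^\top M_t$. For a matrix $A$ with $n$ columns, let $K(A)=\{Q\in\mathrm O(n):AQ=A\}$. This is the group of orthogonal maps fixing $(\ker A)^\perp$ pointwise.

By Step 2 and (6), the geodesics from $[L]$ to $[M]$ are the curves $\gamma_{MO-L}$ with $O_t\in K(S_t)$ for all $t$. By (9), such a curve equals $\gamma_{M-L}$ exactly when $MO\in MK_L$, that is, when $O\in K_MK_L$. So uniqueness is equivalent to

$$
K(S_t)\subset K(M_t)K(L_t)\quad\text{for all }t. \tag{10}
$$

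The space $\ker S_t$ contains both $\ker L_t$ and $\ker M_t$. Condition (8) says that it equals one of them. Then $K(S_t)$ is $K(L_t)$ or $K(M_t)$, and (10) holds.

If (8) fails at $t$, choose unit vectors $a,b\in\ker S_t$ with $a\perp\ker L_t$ and $b\perp\ker M_t$. Since $K(L_t)$ fixes $a$ and $K(M_t)$ fixes $b$, every $Q\in K(M_t)K(L_t)$ satisfies $\langle b,Qa\rangle=\langle b,a\rangle$. But $K(S_t)$ contains a map sending $a$ to $b$ and another sending $a$ to $-b$. So (10) fails.

(3) The regular case is part of Theorem B. Otherwise, $L_ta=0$ for some $t$ and some unit vector $a$. The diagonal block $L_{t,t}$ is then singular, so there is a unit vector $b\in(\mathbb R^n)^T$, supported in block $t$, with $b^\top L_t=0$.

Let $V_t=ba^\top$, with all other block columns zero. Then $V\in\mathcal V(L)$. The reflection $I-2aa^\top$ in block $t$ fixes $L$ and sends $V$ to $-V$. Hence, for every non-zero $W\in\mathcal V(L)$,

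$$
\rho_L(V,W)\le\min_\pm\|V\pm W\|\le\sqrt{\|V\|^2+\|W\|^2}<\|V\|+\|W\|.
$$

So the segment from $VK_L$ to the tip cannot be extended beyond the tip. In a normed space it could be. ∎

**Comparison with [1].** Part 1 and (5) give [1, Proposition 1.8]. For regular $L$, condition (8) becomes $\operatorname{rk}(M_t^\top L_t)=\operatorname{rk}(M_t^\top M_t)$, which is [1, Theorem 1.9].

To recover [1, Corollary 1.10], suppose $d(L,M)^2<\min_t\lambda_{\min}(L_t^\top L_t)$, with $M$ aligned with $L$. For $x\ne0$ we have $|(M_t-L_t)x|<|L_tx|$, so $\langle M_tx,L_tx\rangle>0$. Thus $M_t^\top L_t$ has rank $n$, and the geodesic is unique.

Theorem 1.13 of [1] states the criterion $\operatorname{rk}(M_t^\top L_t)=\operatorname{rk}(M_t^\top M_t)$ for irregular $L$ as well. There it must be replaced by (8). For example, when $n=T=1$ the space is $[0,\infty)$, and $L=0$, $M=1$ are joined by a unique geodesic although the two ranks differ. Condition (8) agrees with [10] for $T=1$. The exponential formula in that theorem must also be read with the restriction $V\in\mathcal C(L)$, as $L=1$, $V=-2$ shows. Neither point affects Theorems A and B.

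## 6. The definition by nested conditional laws

Let $\mathcal F_t=\sigma(G_1,\dots,G_t)$, with $\mathcal F_0$ trivial. For a square-integrable adapted process $X$, put $Z_T=X$ and $Z_{t-1}=\operatorname{law}(Z_t\mid\mathcal F_{t-1})$. Write $X\sim_{\rm ad}X'$ if the two processes have the same $Z_0$. The introduction of [1] defines $d(L,M)^2$ as

$$
\inf\{\mathbb E|X-Y|^2: X\sim_{\rm ad}LG,\ Y\sim_{\rm ad}MG\}.
$$

We verify Lemma 2 for this definition, so that no equivalence theorem is needed.

The vector $OG$ is standard Gaussian and generates the same filtration as $G$. Hence $MOG\sim_{\rm ad}MG$, and again $d(L,M)=d(L,MO)\le\|L-MO\|$.

For the lower bound, note that the conditional law of $Z_t$ given $Z_{t-1}$ is $Z_{t-1}$. By induction, $Z_0$ determines the law of each pair $(Z_{t-1},Z_t)$. Also, $\mathbb E[X\mid\mathcal F_t]$ is a fixed measurable function of $Z_t$, namely its iterated mean. So $Z_0$ determines $\mathbb EX$ and the law of

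$$
\Delta_tX=\mathbb E[X\mid\mathcal F_t]-\mathbb E[X\mid\mathcal F_{t-1}].
$$

In particular, if $X\sim_{\rm ad}LG$, then $X$ is centred and $\Delta_tX$ has the law of $L_tG_t$.

Adjoin an independent standard Gaussian $\zeta\in\mathbb R^n$ and put

$$
\xi_t=L_t^+\Delta_tX+(I-L_t^+L_t)\zeta,
$$

where $L_t^+$ is the pseudoinverse. Since $L_t^+L_t$ is the orthogonal projection onto $(\ker L_t)^\perp$, the vector $\xi_t$ is standard Gaussian and $\Delta_tX=L_t\xi_t$. Likewise, $Y\sim_{\rm ad}MG$ gives $\Delta_tY=M_t\eta_t$ with $\eta_t$ standard Gaussian. Orthogonality of martingale increments yields

$$
\mathbb E|X-Y|^2=\sum_t\mathbb E|L_t\xi_t-M_t\eta_t|^2 .
$$

This replaces (3), and the rest of the proof of Lemma 2 is unchanged. ∎
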